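\documentclass[a4paper,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\osc}{osc}
\newcommand{\rd}{\partial}
\newcommand{\lmb}{\lambda}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\eps}{\epsilon}
\newcommand{\aleq}{\lesssim}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\chf}{\mathbf{1}}
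\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Qs}{Q^{\sharp}}
\newcommand{\As}{A^{\sharp}}
\newcommand{\Vs}{V^{\sharp}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\textbf{Step #1.}}

\begin{document}
\title[Range and rigidity of blow-up rates]{Range and rigidity of finite energy blow-up rates for the radial self-dual Chern--Simons--Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite energy radial solutions to the self-dual Chern--Simons--Schr\"odinger equation that blow up at $t=0$. We prove that their scale always satisfies $\int\lmb^{2}|t|^{-3}dt<\infty$ and $\lmb=o(|t|\,|\log|t||^{-1/2})$, and that both statements are sharp. In particular, $|t|^{p}|\log|t||^{-a}$ is a blow-up rate if and only if $p>1$, or $p=1$ and $a>\frac12$. Sharpness comes from a construction with a prescribed, regularly varying asymptotic profile, which extends a theorem of Kim, Kwon, and Oh up to and including the $H^{1}$-endpoint. When the order of vanishing of the profile is real, we also prove that every finite energy blow-up solution with that profile has asymptotically the same scale and phase.

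The proofs rest on a time-averaged local decay estimate for the Bogomol'nyi derivative of the solution, and on a relative energy identity in the pseudoconformal frame.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns singularity formation for the self-dual Chern--Simons--Schr\"odinger equation of Jackiw and Pi \cite{JP} within radial symmetry. Kim, Kwon, and Oh \cite{KKO2} showed that a finite energy solution blowing up at $t=0$ concentrates one soliton at a scale $\lmb(t)\aleq|t|\,|\log|t||^{-1/2}$. In \cite{KKO3} they constructed solutions with $\lmb(t)\sim|t|^{p}/|\log|t||$ for every $p>1$ by prescribing the asymptotic profile $qr^{\nu}$, $\Re\nu>0$. They left open the endpoint $p=1$, the correct power of the logarithm, and the question whether the profile determines the rate. We settle the first two problems, and the third one for all real $\nu$.

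\subsection{Radial self-dual Chern--Simons--Schr\"odinger equation}

In Coulomb gauge and for radial functions on $\bbR^{2}$, the equation is
\begin{equation}
i\rd_{t}u+\Delta u-\frac{A_{\theta}[u]^{2}}{r^{2}}u-A_{t}[u]u+|u|^{2}u=0,\tag{CSS}\label{CSS}
\end{equation}
where $\Delta=\rd_{rr}+\frac1r\rd_{r}$ and
\[
A_{\theta}[u]=-\frac12\int_{0}^{r}|u|^{2}r'dr',\qquad A_{t}[u]=-\int_{r}^{\infty}A_{\theta}[u]|u|^{2}\frac{dr'}{r'}.
\]
It conserves the $L^{2}$-norm and the energy. By self-duality, the energy is a multiple of $\|\rd_{r}u-r^{-1}A_{\theta}[u]u\|_{L^{2}}^{2}$. The nontrivial solutions of zero energy are the static solitons
\[
Q_{\bl}(r)=\frac{\sqrt8\,\bl}{\lmb^{2}+r^{2}},\qquad\bl=\lmb e^{i\gamma}\in\bbC\setminus\{0\},
\]
with scale $\lmb=|\bl|$ and phase $\gamma$. We write $Q=Q_{1}$. The equation is invariant under $L^{2}$-scaling, phase rotation, the time reversal $u\mapsto\br u(-t)$, and the pseudoconformal transform
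\[
[\calC u](s,r)=\frac1se^{i\frac{r^{2}}{4s}}u\Big(-\frac1s,\frac rs\Big).
\]
We denote by $H^{1}$ the radial functions in $H^{1}(\bbR^{2})$, and set $H^{1,1}=\{u\in H^{1}:ru\in L^{2}\}$.

\subsection{Known results}

Liu and Smith \cite{LS} proved local well-posedness in $L^{2}$ and scattering below the charge of $Q$. Li and Liu \cite{LL} treated the threshold. Above the threshold, all finite energy blow-up solutions are described by the following theorem.

\begin{thm}[{Soliton resolution \cite[Theorem 1.1]{KKO2}}]\label{thm:SR}
Let $u$ be an $H^{1}$-solution to \eqref{CSS} on $[t_{0},0)$ that blows up at $t=0$. Then there are $\bl(t)\in\bbC\setminus\{0\}$ and a function $z^{\ast}$ with $z^{\ast},\rd_{r}z^{\ast},r^{-1}z^{\ast}\in L^{2}$ such that
\begin{equation}
u(t)-Q_{\bl(t)}\to z^{\ast}\quad\text{in }L^{2}\text{ as }t\to0^{-},\label{eq:resolution}
\end{equation}
and $\lmb(t)\aleq|t|\,|\log|t||^{-1/2}$.
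\end{thm}

We call $z^{\ast}$ the \emph{asymptotic profile}. The parameter $\bl(t)$ is determined by $u$ up to a factor $1+o(1)$. A positive function is a \emph{blow-up rate} if it occurs as $\lmb(t)$ in Theorem~\ref{thm:SR}.

Two constructions of finite energy radial blow-up are available, both due to Kim, Kwon, and Oh. The forward construction \cite{KKO1} gives the rate $|t|/|\log|t||^{2}$ from smooth data. The backward construction \cite[Theorem 1.2]{KKO3} starts from $z^{\ast}=qr^{\nu}\chi(r)$, where $q\ne0$, $\Re\nu>0$ and $\chi$ is a cutoff, and gives an $H^{1,1}$-solution with
\begin{equation}
\bl(t)=-\frac{\sqrt2}{4}\frac{\Gamma(\frac\nu2)}{\Re\nu+1}\,q\,\frac{(4it)^{\frac\nu2+1}}{|\log|t||}.\label{eq:KKO-rate}
\end{equation}
The latter work is the closest to ours. It adapts the method of Jendrej, Lawrie, and Rodriguez \cite{JLR}. For corotational wave maps, those authors constructed blow-up from a radiation vanishing to a real order $\nu>\frac92$, proved that this radiation determines the rate, and predicted the effect of logarithmic factors in it. Pillai \cite{Pillai} constructed global wave maps with a whole class of logarithmic scales. For the Chern--Simons--Schr\"odinger equation in higher equivariance classes, where the picture is different, see \cite{KK1,KK2,Kim}.

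\subsection{Main results}

We call $z^{\ast}\in C^{\infty}(0,\infty)$ \emph{admissible} if it vanishes for large $r$, satisfies the necessary condition $r^{-1}z^{\ast}\in L^{2}$, and has near $r=0$ the form
\[
z^{\ast}(r)=qr^{\nu}\ell(r),\qquad q\in\bbC\setminus\{0\},\qquad\Re\nu>0\ \text{ or }\ \nu=0,
\]
where $\ell>0$ and $(r\rd_{r})^{k}\log\ell\to0$ as $r\to0$ for every $k\ge1$. We call it \emph{tame} if moreover $\int_{0}|(r\rd_{r})^{k}\log\ell|\frac{dr}{r}<\infty$ for every $k\ge2$. For example, $\ell=|\log r|^{-a}$ gives a tame profile for all $a\in\bbR$ if $\Re\nu>0$, and for all $a>\frac12$ if $\nu=0$. No smallness is assumed. With $\kappa=\nu/2$ and the principal branch of the power, define
\begin{equation}
\bl_{\ast}(t)=c_{\nu}|t|\int_{0}^{|t|}\frac{z^{\ast}(\sqrt\tau)}{|\log\tau|}\frac{d\tau}{\tau},\qquad c_{\nu}=\sqrt2\,i\,(-4i)^{\kappa}\frac{\Gamma(1+\kappa)}{1+\Re\nu}.\label{eq:rate}
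\end{equation}

\begin{thm}[Construction up to the endpoint]\label{thm:construction}
For every admissible $z^{\ast}$ there are $t_{0}<0$ and an $H^{1,1}$-solution $u$ on $[t_{0},0)$ such that $u(t)-Q_{\bl_{\ast}(t)}\to z^{\ast}$ in $L^{2}$ as $t\to0^{-}$.
\end{thm}

\begin{thm}[Uniqueness of the blow-up rate]\label{thm:rigidity}
Let $u$ and $\bl$ be as in Theorem~\ref{thm:SR}, with an admissible asymptotic profile $z^{\ast}$. Then $\bl(t)/\bl_{\ast}(t)\to1$ as $t\to0^{-}$ in each of the following cases:
\begin{enumerate}
\item $\nu$ is real and $z^{\ast}$ is tame;
\item $\Re\nu>0$ and $\lmb(t)$ is comparable to a monotone function.
\end{enumerate}
\end{thm}

\begin{thm}[Sharp upper bound]\label{thm:bound}
Every solution in Theorem~\ref{thm:SR} satisfies
\[
\int^{0}\frac{\lmb(t)^{2}}{|t|^{3}}dt<\infty\qquad\text{and}\qquad\lmb(t)=o\Big(\frac{|t|}{|\log|t||^{1/2}}\Big)\quad\text{as }t\to0^{-}.
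\]
\end{thm}

Recall that a \emph{logarithmico-exponential} function \cite{Hardy} is one built from real constants and the variable by finitely many algebraic operations, exponentials, and logarithms.

\begin{cor}[Range of blow-up rates]\label{cor:range}\
\begin{enumerate}
\item Let $\lmb_{0}$ be logarithmico-exponential, with $\lmb_{0}(\tau)\ge\tau^{n}$ for some $n$ and all small $\tau>0$. Then $\lmb_{0}(|t|)$ is a blow-up rate if and only if $\int_{0}\lmb_{0}^{2}\tau^{-3}d\tau<\infty$. In particular, $|t|^{p}|\log|t||^{-a}$ is a blow-up rate if and only if $p>1$, or $p=1$ and $a>\frac12$.
\item For every positive function $\varphi$ with $\varphi(t)\to0$ as $t\to0^{-}$, there is a blow-up rate that is not $O(\varphi(t)|t|\,|\log|t||^{-1/2})$.
\end{enumerate}
\end{cor}

\begin{rem}[The endpoint]
For $z^{\ast}=qr^{\nu}\chi$, formula \eqref{eq:rate} is asymptotic to \eqref{eq:KKO-rate}. Thus Theorem~\ref{thm:construction} contains the main theorem of \cite{KKO3}. For $\nu=0$ the integral in \eqref{eq:rate} gains a logarithm:
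\[
z^{\ast}=\frac{q}{|\log r|^{a}}\quad\text{gives}\quad\bl_{\ast}(t)=\frac{2^{a+\frac12}iq}{a}\,\frac{|t|}{|\log|t||^{a}}.
\]
The case $a=1$ is the endpoint rate asked for in \cite{KKO3}. Applying $\calC$, we also obtain forward global $H^{1,1}$-solutions that concentrate at a scale comparable to $(\log s)^{-a}$, for any $a>\frac12$.
\end{rem}

\begin{rem}[On uniqueness, and what remains open]
Theorem~\ref{thm:rigidity}(1) is the analogue for \eqref{CSS} of the classification in \cite{JLR}, in the whole range $\nu\ge0$. It assumes only finite energy of $u$. For nonreal $\nu$ we have not removed the monotonicity assumption. We do not prove that $z^{\ast}$ determines the solution itself, and we do not treat rates that vanish faster than every power of $|t|$.
\end{rem}

\subsection{Strategy of the proof}

Several ingredients come from earlier work. That the radiation solves the $(-2)$-equivariant equation was observed in \cite{KK1}. The scheme of backward construction, with refined modulation parameters in place of a modified profile, is that of \cite{JLR,KKO3}. The equation for $\psi=\rd_{r}u-r^{-1}A_{\theta}[u]u$ is due to \cite{KK2,KKO1}. The exterior Hardy inequality \eqref{eq:hardy} is a form of the one in \cite{KKO2}. We add the following three steps.

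\smallskip\textbf{1.} Local decay.
The function $\psi$ solves a Schr\"odinger equation with a real potential. Near the soliton, the operator has a zero resonance but no eigenfunction. We deduce that, on average in time, only a fraction $O(1/|\log|t||)$ of the energy lies at the scale $\lmb$ (Proposition~\ref{prop:decay}). This holds for arbitrary finite energy solutions. It controls the quadratic terms in the modulation equations, which in \cite{KKO3} are handled by propagating the smallness of well-prepared data.

\smallskip\textbf{2.} Relative energy in the pseudoconformal frame.
We prove Theorems~\ref{thm:construction} and \ref{thm:rigidity} for $\calC u$, as $s\to\infty$. There the radiation $z$ behaves like $F(s)r^{2}$ near the origin, and the law to be justified is
\[
\log(s/\lmb^{2})\,\rd_{ss}\bl\approx8\sqrt2F.
\]
In this frame the force decays like a power of $s$ even when $\nu=0$, so the leading order of the law suffices at the endpoint. The energy $\calE$ of $u$ relative to $z$ obeys $\rd_{s}\calE\approx16\sqrt2\Re(\br F\rd_{s}\bl)$. For real $\nu$, we divide this identity by $|F|$ and find that $\bl$ essentially stays in a half-plane. There the law makes $\lmb$ convex, so $\lmb$ cannot come close to zero and rebound.

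\smallskip\textbf{3.} The soliton as a point source.
Seen from outside, the soliton is a point source of strength $\bl(t)$ for the free $2$-equivariant flow. The wave that it emits has finite energy, and this puts an average of $\bl(t)/t$ in $L^{2}(dt/|t|)$. A convexity inequality removes the average and gives Theorem~\ref{thm:bound}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:radiation} describes the radiation. Section~\ref{sec:local} contains the estimates near the soliton, which all three theorems use. Theorems~\ref{thm:construction} and \ref{thm:rigidity} are proved in Section~\ref{sec:main}. Theorem~\ref{thm:bound} and Corollary~\ref{cor:range} are proved in Section~\ref{sec:bound}.

\section{Basic preliminaries}\label{sec:prelim}

\subsection{Notation}

An integral without limits means $\int f=\int_{0}^{\infty}f\,rdr$. We write $\|f\|^{2}=\int|f|^{2}$ and $\|f\|_{\rho}=\|\chf_{r\le\rho}f\|$. The symbols $\aleq$, $\sim$ and $\brk{x}=(1+x^{2})^{1/2}$ have their usual meaning. A bound containing $s^{0+}$ holds with $s^{\eta}$ in its place for every $\eta>0$. A dot denotes a time derivative. We fix a smooth nonincreasing cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put $\chi_{R}=\chi(\cdot/R)$ and $\Delta^{(2)}=\Delta-4r^{-2}$. Note that $r^{-2}\Delta^{(2)}r^{2}$ is the radial Laplacian of $\bbR^{6}$.

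We use the standard Cauchy theory of \eqref{CSS} (see \cite[Section 2]{LS}): local well-posedness in $L^{2}$, persistence of regularity, and continuation as long as the $H^{1}$-norm is bounded. Differential identities for $H^{1}$-solutions are meant in integrated form, and are justified by approximation with smooth solutions.

\subsection{The conjugated equation}

For a solution $u$, put $A=A_{\theta}[u]$ and
\begin{gather*}
\bfD=\rd_{r}-\frac Ar,\qquad\bfA=\rd_{r}-\frac{1+A}{r},\qquad\psi=\bfD u,\\
W=\int_{r}^{\infty}\Re(\br u\psi)dr'=-\frac12|u|^{2}-\int_{r}^{\infty}A|u|^{2}\frac{dr'}{r'},\qquad V=\frac{A^{2}}{r^{2}}-\frac12|u|^{2}+W.
\end{gather*}
Then $\rd_{t}A=r\Im(\br u\psi)$, and
\begin{align}
i\rd_{t}u&=\bfD^{\ast}\psi+Wu=(-\Delta+V)u,\label{eq:u}\\
i\rd_{t}\psi&=(\bfA^{\ast}\bfA+W)\psi=\Big(-\Delta+V+\frac{1+2A}{r^{2}}\Big)\psi.\label{eq:psi}
\end{align}
The first line is \eqref{CSS}. The second follows by applying $\bfD$ and using $\bfD\bfD^{\ast}-|u|^{2}=\bfA^{\ast}\bfA$. Differentiation in $r$ verifies
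\begin{equation}
r^{2}|u|^{2}+2A(2+A)=2\int_{0}^{r}\Re(\br u\psi)(r')^{2}dr'.\label{eq:first-integral}
\end{equation}
For real bounded $\varphi(r)$ with $|\varphi'|\le1$, local conservation of charge gives
\begin{equation}
\big|\rd_{t}\|\varphi u\|\big|\le2\|\psi\|.\label{eq:variance}
\end{equation}

When $\bl$ is understood, we write $\Qs=Q_{\bl}$, and $\As$, $\Vs$ for the corresponding $A$, $V$. Thus $\As=-2r^{2}/(\lmb^{2}+r^{2})$, $\Delta\Qs=\Vs\Qs$, and
\begin{equation}
\Vs+\frac{2\As}{r^{2}}=-|\Qs|^{2},\qquad\Big|\Vs-\frac4{r^{2}}\Big|\aleq\frac{\lmb^{2}}{r^{2}(\lmb^{2}+r^{2})}.\label{eq:VQ}
\end{equation}

The \emph{radiation equation} for a function $z$ is \eqref{eq:u} with $A$ replaced throughout by $B=A_{\theta}[z]-2$. It is the $(-2)$-equivariant version of \eqref{CSS}. We write $z_{1}=(\rd_{r}-B/r)z$ and $V_{z}$ for the analogues of $\psi$ and $V$. Then \eqref{eq:psi}, \eqref{eq:variance} and pseudoconformal invariance hold for $z$ as well.

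Finally, if $\wh u=\calC u$ and $\wh\psi$ is the corresponding derivative, then
\begin{equation}
\wh\psi=\calC\big[\,|t|\psi+\tfrac i2ru\big],\qquad\calC\psi=s\wh\psi-\tfrac i2r\wh u.\label{eq:C-psi}
\end{equation}
The same holds for $z$ and $z_{1}$.

\section{Asymptotic profile and radiation}\label{sec:radiation}

Fix an admissible $z^{\ast}$. Unlike \cite{KKO3}, we use the exact solution $z$ of the radiation equation with $z(0)=z^{\ast}$. The reason is that no lower bound on $\lmb$ is known in Theorem~\ref{thm:rigidity}, so no error in the equation for $z$ can be afforded. Throughout,
\[
s=1/|t|,\qquad L=\log s,\qquad h=|z^{\ast}(s^{-1/2})|=s^{-\Re\kappa+o(1)}.
\]
Let $\calH=\{f:f,\rd_{r}f,r^{-1}f\in L^{2}\}$. This space embeds in $L^{\infty}$, so $h\aleq1$.

\subsection{Statement of the main result}

\begin{prop}[Properties of the radiation]\label{prop:z}
The solution $z$ exists on some interval $[t_{1},0]$ and is continuous in $\calH$, and $\|rz\|$ is bounded. For large $s$, the function $\wh z=\calC z$ satisfies
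\begin{gather}
\|\wh z\|+\|r\wh z\|_{L^{\infty}}+s\|r^{-1}\wh z\|\aleq1,\quad|\wh z|\aleq\frac{\min(r^{2},s)}{s^{2}},\quad|\wh z_{1}|\aleq\frac{\min(r,s)}{s^{2}},\label{eq:z-global}\\
\wh z_{1}=4F(s)r\,\big(1+O(r^{2}/s)\big)\qquad\text{for }r\le4\sqrt s,\label{eq:z-local}
\end{gather}
where
\begin{equation}
F(s)=\big(\tfrac12\Gamma(\kappa+2)(-4i)^{\kappa-1}+o(1)\big)\frac{z^{\ast}(s^{-1/2})}{s^{2}},\qquad\frac{s\dot F}{F}\to-2-\kappa.\label{eq:F}
\end{equation}
If $\nu$ is real and $z^{\ast}$ is tame, then $F/|F|$ has bounded variation near $s=\infty$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:z}}\

\step1 Existence and regularity.

Write the equation as $i\rd_{t}z+\Delta^{(2)}z=vz$, where $v=V_{z}-4r^{-2}$. We have $|A_{\theta}[z]|\le\min(\|z\|^{2},r^{2}\|z\|_{L^{\infty}}^{2})$. Hence $z\mapsto vz$ is the sum of a bounded trilinear map and a bounded quintilinear map on $\calH$. For data in a fixed ball of $\calH$, the solution therefore exists on a fixed interval and depends smoothly on the data. The bound on $\|rz\|$ follows from \eqref{eq:variance}. Together with the bound in $\calH$, it implies that $rz$ is bounded.

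The solution with data $\mu z^{\ast}(\mu r)$ is $\mu z(\mu^{2}t,\mu r)$. These data form a smooth curve in $\calH$, since $(r\rd_{r})^{k}z^{\ast}\in\calH$ for all $k$. Thus $\mathcal S^{k}z$ is bounded in $\calH$ and $\mathcal S^{k}v$ is bounded in $L^{\infty}$ for all $k$, where $\mathcal S=2t\rd_{t}+r\rd_{r}$.

Put $Z(L,x)=z(t,|t|^{1/2}x)$, so that $\mathcal S=-2\rd_{L}$. The function $\mathbf Z=Ze^{2i\theta}$ on $\bbR^{2}$ solves
\[
\Delta_{\bbR^{2}}\mathbf Z+\tfrac i2x\cdot\nabla\mathbf Z=-i\rd_{L}\mathbf Z+e^{-L}v\mathbf Z,
\]
and all $L$-derivatives of $\mathbf Z$ and $v$ are bounded. The function $v-v|_{x=0}$ is built from $|\mathbf Z|^{2}$ by products and by the averages $f\mapsto\int_{0}^{1}f(\sigma x)\sigma^{\pm1}d\sigma$. These averages preserve the H\"older classes of functions vanishing at $0$. By iterated interior elliptic estimates, all derivatives of $\mathbf Z$ in $(L,x)$ are bounded on $|x|\le5$, uniformly in $L$. The same is true of $\mathbf Z_{\mathrm{lin}}$, the function defined in this way from $e^{it\Delta^{(2)}}z^{\ast}$.

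In particular $|z|\aleq\min(1,r^{2}/|t|)$. For $j=|t|\rd_{r}z+\frac i2rz$, the equation gives
\[
r^{-1}\rd_{r}(rj)=4|t|r^{-2}z+\tfrac i2\mathcal Sz+iz+|t|vz.
\]
The right side is bounded in $L^{2}\cap L^{\infty}$, so $|j|\aleq\min(r,1)$. The term $|t|Bz/r$ obeys the same bound. In view of \eqref{eq:C-psi}, this proves \eqref{eq:z-global}.

\step2 Comparison with the free flow.

Fix $t$, and let $\varrho=|t|^{\frac12-\eta}$ with $\eta>0$ small. Let $z_{\mathrm{out}}$ solve the radiation equation with data $(1-\chi_{\varrho})z^{\ast}$. Since the nonlinearity is locally Lipschitz on $\calH$,
\[
\|z(t)-z_{\mathrm{out}}(t)-e^{it\Delta^{(2)}}(\chi_{\varrho}z^{\ast})\|_{\calH}\aleq|t|\,\|\chi_{\varrho}z^{\ast}\|_{\calH}\aleq|t|\varrho^{\Re\nu-\eta}\aleq|t|^{1/2}h.
\]
The equation determines $g_{k}=\rd_{t}^{k}z_{\mathrm{out}}(0)$ recursively. By induction, using the Leibniz rule for $r\rd_{r}$ in the multilinear terms, $g_{k}$ is smooth, has compact support in $[\varrho,\infty)$, and satisfies $\|(r\rd_{r})^{n}g_{k}\|_{\calH}\aleq\varrho^{-2k}$ for all $n$. Differentiating the equation in $t$ and applying Gronwall's inequality, we get $\|\rd_{t}^{k}z_{\mathrm{out}}\|_{\calH}\aleq\varrho^{-2k}$ on the whole time interval. Taylor's formula then gives $|z_{\mathrm{out}}(t,r)|\aleq|t|^{2\eta k}$ for $r\le\varrho$ and every $k$. The same bound holds for the free evolution of $(1-\chi_{\varrho})z^{\ast}$.

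Hence $Z-Z_{\mathrm{lin}}=O(e^{-L/2}h)$ on $x\le5$. Since $h\ge e^{-CL}$, interpolation with Step 1 shows that
\begin{equation}
\text{all derivatives of }\mathbf Z-\mathbf Z_{\mathrm{lin}}\text{ in }(L,x)\text{ are }O(e^{-L/4}h)\text{ on }|x|\le5.\label{eq:Z-Zlin}
\end{equation}

\step3 The free flow.

With $\rho=|t|^{1/2}$, we have $Z_{\mathrm{lin}}=e^{-i\Delta^{(2)}}[z^{\ast}(\rho\,\cdot)]$. We use the kernel of the free flow on $\bbR^{6}$, and integrate by parts in the radial variable at large radii. For all $k$ and $n$, this gives $n'$ such that
\begin{equation}
\|x^{-2}e^{-i\Delta^{(2)}}g\|_{C^{k}(|x|\le5)}\aleq\sum_{j\le n'}\int_{0}^{\infty}|(x\rd_{x})^{j}g|\,x^{3}\brk x^{-n}dx.\label{eq:nonstationary}
\end{equation}
By admissibility, $(x\rd_{x})^{j}z^{\ast}(\rho x)/z^{\ast}(\rho)$ tends to $\nu^{j}x^{\nu}$ as $\rho\to0$, and is $O(x^{-1}+x^{\Re\nu+1})$ uniformly. So $x^{-2}Z_{\mathrm{lin}}/z^{\ast}(\rho)$ converges in every $C^{k}(|x|\le5)$, and $x^{-2}\rd_{L}Z_{\mathrm{lin}}/z^{\ast}(\rho)$ converges to $-\kappa$ times the same limit. At $x=0$ the limit is the oscillatory integral
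\[
(-4\pi i)^{-3}\int_{\bbR^{6}}e^{-i|x|^{2}/4}|x|^{\nu-2}dx=\tfrac12\Gamma(\kappa+2)(-4i)^{\kappa-1},
\]
as in \cite[Section 3.3]{KKO3}.

By \eqref{eq:Z-Zlin}, $Z=x^{2}G(L,x)$, where $G$ is smooth and even in $x$ and its derivatives are $O(h)$. Since $\wh z=s^{-2}r^{2}e^{ix^{2}/4}G$ with $x=r/\sqrt s$, we obtain \eqref{eq:z-local} and \eqref{eq:F} with $F=s^{-2}G(L,0)$.

Now let $\nu$ be real and $z^{\ast}$ tame. Let $\varepsilon(r)$ be $r\rd_{r}\log\ell$ multiplied by a cutoff to small $r$. Then $r\rd_{r}z^{\ast}=(\nu+\varepsilon)z^{\ast}+g_{0}$ with $g_{0}\in C_{c}^{\infty}(0,\infty)$. Therefore
\[
(2\rd_{L}+\nu+\varepsilon(\rho))Z_{\mathrm{lin}}=-e^{-i\Delta^{(2)}}\big[(\varepsilon(\rho x)-\varepsilon(\rho))z^{\ast}(\rho x)+g_{0}(\rho x)\big].
\]
By tameness, $\int|(x\rd_{x})^{j}(\varepsilon(\rho x)-\varepsilon(\rho))|\frac{d\rho}{\rho}\aleq\brk{\log x}$. It follows from \eqref{eq:nonstationary}, Fubini's theorem and \eqref{eq:Z-Zlin} that $\rd_{L}G/G$ at $x=0$ is real up to an error in $L^{1}(dL)$. This is the last assertion.\qed

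\section{Preliminaries for the blow-up analysis}\label{sec:local}

In this section $u\in H^{1}$ and $\sqrt2<\|u\|\le M$. Constants may depend on $M$.

\subsection{Decomposition near a modulated soliton}

Let $\lmb$ be the smallest radius at which $A=-1$, and assume $\lmb\|\psi\|_{\lmb}\le\frac1{10}$. By \eqref{eq:first-integral},
\begin{equation}
\big|\lmb^{2}|u(\lmb)|^{2}-2\big|\le2\sqrt2\,\lmb\|\psi\|_{\lmb}.\label{eq:u-lambda}
\end{equation}
So $u(\lmb)\ne0$, and we define
\[
\bl=\lmb\frac{u(\lmb)}{|u(\lmb)|},\qquad\eps=u-\Qs,\qquad y=\frac r\lmb,\qquad\fl=1+\max(0,-\log y).
\]
The parameter $\bl$ depends continuously on $u\in H^{1}$. From now on, $\bl$ always denotes this parameter.

\begin{lem}[Local coercivity]\label{lem:coercivity}
For every $\rho\ge\lmb$,
\[
\sup_{r\le\rho}\fl^{-1/2}|\eps|+\|\chf_{[\lmb,\rho]}r^{-1}\eps\|\aleq\|\psi\|_{\rho}.
\]
\end{lem}

\begin{proof}
We may assume $\bl=1$. Put $a=A-\As$ and $b=\|\psi\|_{1}$. Then $a(1)=0$ and $\bfD\eps=\psi+aQ/r$. By \eqref{eq:u-lambda}, $|\eps(1)|\aleq b$.

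For $r\le1$, \eqref{eq:first-integral} gives $r\rd_{r}a=(2+A+\As)a+O(rb)$, and $2+A+\As\ge1-2r^{2}$. Integrating inward, we get $|a|\aleq br|\log r|$. So $\int_{0}^{1}|A|\frac{dr}{r}\aleq1$ and $\|\bfD\eps\|_{1}\aleq b$. It follows that $|\eps|\aleq b+\int_{r}^{1}|\bfD\eps|dr'\aleq b\,\fl^{1/2}$.

For $r\ge\lmb$ we have $A\le-1$. Integrating $\rd_{r}|f|^{2}=2\Re(\br f\bfD f)+2A|f|^{2}/r$, we find for any $f$ that
\begin{equation}
|f(\rho)|^{2}+\int_{\lmb}^{\rho}|f|^{2}\frac{dr}{r}\le|f(\lmb)|^{2}+\int_{\lmb}^{\rho}|\bfD f|^{2}rdr.\label{eq:hardy}
\end{equation}
Let $n(\rho)^{2}=\int_{1}^{\rho}|\eps|^{2}\frac{dr}{r}$. Then $|a(r)|\le\frac12\int_{1}^{r}|u+Q||\eps|r'dr'\aleq rn(r)$. So \eqref{eq:hardy} gives
\[
|\eps(\rho)|^{2}+n(\rho)^{2}\aleq\|\psi\|_{\rho}^{2}+\int_{1}^{\rho}Q^{2}n^{2}\,rdr,
\]
and Gronwall's inequality completes the proof.
\end{proof}

For a solution in Theorem~\ref{thm:SR}, our $\bl$ agrees with the parameter in \eqref{eq:resolution} up to a factor $1+o(1)$. Indeed, the scales agree by the definition of $\lmb$. The phases then agree because $\|\eps\|_{\lmb}\aleq\lmb\to0$.

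\subsection{Modulation identities}

Let $u$ be a solution, and let $R(t)>0$ be locally Lipschitz. Put $\se=\|\psi\|_{2R}$. We assume that, for a sufficiently small $\delta=\delta(t)$,
\begin{equation}
\lmb/R+R\se+R^{2}|W(2R)|\le\delta.\label{H}
\end{equation}
The error terms will involve
\[
\|\psi\|_{\loc}=\|\brk y^{-1/2}\psi\|_{2R},\quad\se_{1}=\se+\int_{\lmb}^{2R}|\psi|dr,\quad\sw=\se\se_{1}+|W(2R)|+\delta\frac{|\dot R|}{R}.
\]
Note that $\se_{1}\aleq\se\log^{1/2}(R/\lmb)$. The function $\omega=R^{-2}\exp(\int_{R}^{r}A\frac{dr'}{r'})$ satisfies $\bfD\omega=0$ and $\bfA(r\omega)=0$. We use it to define
\[
\bz=\frac{\int u\,\omega\chi_{R}}{\sqrt8\int\omega^{2}\chi_{R}},\qquad X=\int u\,r^{2}\omega\chi_{R},\qquad P=\int\psi\,r\omega\chi_{R}.
\]

\begin{lem}[Modulation identities]\label{lem:modulation}
Assume \eqref{H}. Then $\bz=(1+O(\delta))\bl$ and
\begin{equation}
\dot\bz=-\frac{i}{\sqrt8}\int\chf_{r\le2R}\,r|\Qs|^{2}\psi+O(\delta\|\psi\|_{\loc}+\lmb\sw)=O(\|\psi\|_{\loc}+\lmb\sw).\label{eq:zeta}
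\end{equation}
If moreover $R|\dot R|\le1$, then, with a real constant $c_{\chi}$,
\begin{align}
X&=\sqrt8\,\bl\Big(\log\frac R\lmb+c_{\chi}\Big)+O\Big(R^{2}\se+\delta\lmb\log\frac R\lmb\Big),\label{eq:X}\\
\dot X&=-2iP+\int(u\,\rd_{t}\chi_{R}-i\psi\,\rd_{r}\chi_{R})\label{eq:Xdot}\\
&\qquad+O\Big(\|\psi\|_{\loc}+\delta\se+\frac{\delta\lmb}{R^{2}}+\sw\lmb\log\frac R\lmb+\sw R^{2}\se\Big),\nonumber\\
\dot P&=\int\psi\Big(i\rd_{r}\Big(\frac{\rd_{r}\chi_{R}}{r}\Big)+\frac{\rd_{t}\chi_{R}}{r}\Big)+O\Big(\frac{\|\psi\|_{\loc}^{2}}{\lmb}+\frac{\delta\se}{R^{2}}+\sw\se_{1}\Big).\label{eq:Pdot}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1.} Pointwise bounds for $r\le2R$.

Lemma~\ref{lem:coercivity} gives $|\eps|\aleq\se\fl^{1/2}$. Hence
\begin{equation}
|A-\As|\aleq\chf_{r\le\lmb}\,\lmb^{-1}\se r^{2}\fl+\chf_{r\ge\lmb}(\lmb\se\log y+\se^{2}r^{2}).\label{eq:a}
\end{equation}
It follows that $\omega=(1+O(\delta))/(\lmb^{2}+r^{2})$. On $[R,2R]$ we also have $r^{2}\omega=1+O(\delta)$ and $A=-2+O(\delta)$. Inserting these bounds in the definitions yields \eqref{eq:X}, $\bz=(1+O(\delta))\bl$, and $I:=\int\omega^{2}\chi_{R}=(1+O(\delta))/(2\lmb^{2})$.

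Next,
\[
\Omega:=\frac{\rd_{t}\omega}{\omega}=-\int_{r}^{R}\Im(\br u\psi)dr'-(2+A(R))\frac{\dot R}{R}.
\]
We use $|u|\aleq|\Qs|\fl^{1/2}+\chf_{r\ge\lmb}\se$ and the Cauchy--Schwarz inequality. This gives
\begin{gather}
|\Omega|+|W|\aleq\lmb^{-1}\|\psi\|_{\loc}\,\fl\brk y^{-3/2}+\sw,\label{eq:W}\\
\Omega+iW=i\int_{r}^{2R}\br{\Qs}\psi\,dr'+O(\sw\fl+\delta\lmb^{-1}\|\psi\|_{\loc}).\label{eq:W2}
\end{gather}

\step2 Proof of \eqref{eq:zeta}.

Put $\td\eps=u-\sqrt8\bz\omega=O(|\eps|+\delta|\Qs|)$. By \eqref{eq:u} and $\bfD\omega=0$,
\begin{align*}
\sqrt8I\dot\bz={}&-\sqrt8\bz\int(\Omega+iW)\omega^{2}\chi_{R}\\
&+\int(\Omega-iW)\td\eps\omega\chi_{R}-i\int\psi\omega\,\rd_{r}\chi_{R}+\int\td\eps\omega\,\rd_{t}\chi_{R}.
\end{align*}
We have $\lmb\int\fl|\td\eps|\omega\chi_{R}\aleq\delta$. With \eqref{eq:W}, this shows that the second line is $O(I(\delta\|\psi\|_{\loc}+\lmb\sw))$. In the first line we insert \eqref{eq:W2} and exchange the integrals. We conclude with
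\[
\frac1I\int_{0}^{r}\omega^{2}\chi_{R}\,r'dr'=(1+O(\delta))\frac{r^{2}}{\lmb^{2}+r^{2}},\qquad\frac{\bl\br{\Qs}}{\lmb^{2}+r^{2}}=\frac{|\Qs|^{2}}{\sqrt8}.
\]

\step3 Proof of \eqref{eq:Xdot} and \eqref{eq:Pdot}.

Equations \eqref{eq:u} and \eqref{eq:psi} give the exact identities
\begin{align*}
\dot X&=-2iP+\int r^{2}\omega(u\,\rd_{t}\chi_{R}-i\psi\,\rd_{r}\chi_{R})+\int(\Omega-iW)u\,r^{2}\omega\chi_{R},\\
\dot P&=\int\psi\,r\omega\Big(i\rd_{rr}\chi_{R}+i\frac{3+2A}{r}\rd_{r}\chi_{R}+\rd_{t}\chi_{R}\Big)+\int(\Omega-iW)\psi\,r\omega\chi_{R}.
\end{align*}
In the terms supported in $[R,2R]$, we replace $r^{2}\omega$ by $1$ and $A$ by $-2$. We bound the last term of each line by \eqref{eq:W}, using $r^{2}\omega\aleq1$ and $r\omega\aleq\lmb^{-1}\brk y^{-1}$.
\end{proof}

\subsection{Local decay on average}

Let $\bfA_{Q}$ be the operator $\bfA$ for $u=Q$, in the variable $y$. Let $H=\bfA_{Q}^{\ast}\bfA_{Q}=-\Delta+y^{-2}-Q^{2}$, with form domain $\calH$. It has the zero resonance $\varphi_{0}=y/(1+y^{2})$. This operator is familiar from wave maps and Schr\"odinger maps, and the logarithm below reflects the low-energy behavior of its spectral measure \cite{KST,BT}. We give a direct proof of what we need. It uses the repulsivity, observed in \cite{RS}, of
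\[
\bfA_{Q}\bfA_{Q}^{\ast}=-\Delta+\td V,\qquad y^{2}\td V=\frac{4}{1+y^{2}}.
\]

\begin{lem}\label{lem:stationary}
For all large $T$, all $\xi\in\bbR$ and all $\phi\in L^{2}$,
\[
\|\brk y^{-1/2}\phi\|^{2}\aleq\frac{\|\phi\|^{2}}{\log T}+T^{2}\|\brk H^{-1/2}(H-\xi)\phi\|^{2}.
\]
\end{lem}

\begin{proof}
Let $\Sigma=\{x\ge0:|x-\xi|\le T^{-1}\brk x^{1/2}\}$. The last term controls the spectral projection of $\phi$ to the complement of $\Sigma$. So we may assume that $\phi=\chf_{\Sigma}(H)\phi$ and $\|\phi\|=1$. Put $\theta=\bfA_{Q}\phi$.

Suppose first that $\xi\le T^{-1/4}$. Then $\|\theta\|\aleq T^{-1/8}$. Since $\theta=\varphi_{0}\rd_{y}(\phi/\varphi_{0})$, integration from $y=1$ gives $|\phi-c\varphi_{0}|\aleq T^{-1/8}$ pointwise, for a constant $c$. Taking the $L^{2}$-norm on $y\le T^{1/16}$, we find $|c|^{2}\log T\aleq1$. The estimate follows, since the region $y\ge T^{1/16}$ contributes $O(T^{-1/16})$.

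Suppose now that $\xi\ge T^{-1/4}$. On $\Sigma$ we have $|x-\xi|\aleq T^{-7/8}\xi^{1/2}\le T^{-3/4}\xi$. Put $g=(-\Delta+\td V-\xi)\theta=\bfA_{Q}(H-\xi)\phi$. Then
\[
\|\theta\|^{2}\aleq\xi,\qquad\|\theta'\|^{2}+\int\td V|\theta|^{2}=\|H\phi\|^{2}\aleq\xi^{2},\qquad\|g\|\aleq T^{-7/8}\xi.
\]
Since $y^{2}\td V$ is decreasing,
\[
\rd_{y}\big[y^{2}|\theta'|^{2}+y^{2}(\xi-\td V)|\theta|^{2}\big]\ge2\xi y|\theta|^{2}-2y^{2}|\theta'||g|.
\]
The bracket tends to $0$ along a sequence $y\to0$. Hence
\[
2\xi\|\theta\|_{\rho}^{2}\le\rho^{2}(|\theta'(\rho)|^{2}+\xi|\theta(\rho)|^{2})+2\rho\|\theta'\|\|g\|.
\]
Averaging over $\rho\in[T^{1/4},T^{1/2}]$ with respect to $d\rho/\rho$, we get $\|\theta\|_{T^{1/4}}^{2}\aleq\xi/\log T$. Finally, we pair $(H-\xi)\phi$ with $\chi_{\rho}^{2}\phi$, where $\rho=\frac12T^{1/4}$. This yields
\[
\xi\|\chi_{\rho}\phi\|^{2}\aleq\|\theta\|_{2\rho}^{2}+\rho^{-1}\xi^{1/2}+T^{-3/4}\xi\aleq\xi/\log T.
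\]
The region $y\ge\rho$ is again negligible.
\end{proof}

\begin{prop}[Local decay]\label{prop:decay}
Assume \eqref{H} on a compact interval $J$, with $R$ and $\delta$ constant. Assume also that $|J|\ge\delta^{-1}\min_{J}\lmb^{2}$. Then, for $j\in\{0,1\}$,
\[
\int_{J}\frac{\|\psi\|_{\loc}^{2}}{\lmb^{j}}dt\aleq\frac{|J|}{|\log\delta|}\,\sup_{J}\frac1{\lmb^{j}}\int\chf_{r\le2R}\min\Big(1,\frac{1}{\delta^{1/2}y}\Big)|\psi|^{2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:zeta} and \eqref{H}, $|\dot\bz|\aleq\delta^{2}/\lmb$. So $\lmb(t)=(1+O(\delta))\lmb(t')$ whenever $|t-t'|\le\delta^{-1}\lmb(t')^{2}$. Put $T=\delta^{-1/6}$. We can then divide $J$ into intervals $J'$ with $|J'|\sim T^{4}\lmb^{2}$ on $J'$. It suffices to treat one of them. After rescaling, $\lmb=1+O(\delta)$ on $J'$ and $|J'|\sim T^{4}$.

By \eqref{eq:VQ}, \eqref{eq:a} and \eqref{eq:W}, the potential in \eqref{eq:psi} differs from that of $H$ by $O(\delta\fl)$ on $r\le2R$. Multiplication by $\fl$ is bounded from $\calH$ to $L^{2}$. Let $\varphi(t)$ be supported in $J'$, equal to $1$ at distance more than $T^{2}$ from its ends, and such that $|\dot\varphi|\aleq T^{-2}$. Then $\phi=\varphi\chi_{T^{2}}\psi$ satisfies
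\[
\|\brk H^{-1/2}(i\rd_{t}-H)\phi\|\aleq T^{-2}\|\psi\|_{2T^{2}}.
\]
We take the Fourier transform in $t$ and apply Lemma~\ref{lem:stationary} at each frequency. By Plancherel's theorem,
\[
\int_{J'}\|\brk y^{-1/2}\phi\|^{2}dt\aleq\frac{|J'|}{\log T}\sup_{J'}\|\psi\|_{2T^{2}}^{2}.
\]
The times at which $\varphi\ne1$ form a fraction $O(T^{-2})$ of $J'$. On $y\gtrsim T^{2}$ we have $\brk y^{-1}\aleq T^{-2}\min(1,\delta^{-1/2}y^{-1})$. Both contributions are acceptable.
\end{proof}

\section{Construction and rigidity of blow-up}\label{sec:main}

\subsection{The pseudoconformal frame}

\textbf{In this section we work in the pseudoconformal frame and drop the hats.} Thus $z$ stands for $\wh z$, and $\bl$ is the parameter of a solution $u(s)$. In this frame \eqref{eq:rate} becomes
\[
\bl_{\ast}(s)=c_{\nu}\int_{s}^{\infty}\frac{z^{\ast}(\sigma^{-1/2})}{\sigma\log\sigma}d\sigma.
\]
By admissibility and \eqref{eq:F}, $|F|\sim h/s^{2}$ and
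\begin{equation}
\ddot\bl_{\ast}=\frac{(8\sqrt2+o(1))F}{(1+\Re\nu)L},\qquad\frac{s\dot\bl_{\ast}}{\bl_{\ast}}\to-\kappa,\qquad\lmb_{\ast}\sim\int_{s}^{\infty}\frac{h\,d\sigma}{\sigma\log\sigma}\aleq L^{-1/2}.\label{eq:lstar}
\end{equation}
The last bound is the Cauchy--Schwarz inequality, since $r^{-1}z^{\ast}\in L^{2}$ means that $h\in L^{2}(dL)$. We also have $\lmb_{\ast}\aleq s^{0+}h$. For a solution $u$, put
\begin{gather*}
w=u-\Qs-z,\qquad w_{1}=\psi-z_{1},\qquad\calE=\|w_{1}\|^{2},\qquad K=\|(1-\chi_{\sqrt s})(u-z)\|,\\
\mu=\log(s/\lmb^{2}),\qquad\td\lmb=\lmb\mu^{2}.
\end{gather*}

We consider solutions on an interval from $s_{1}$ to $S\le\infty$ such that $\lmb\le1$, and such that $\|u\|+\|\psi\|+\|ru\|\le M$ \emph{in the original frame}. We say that such a solution \emph{radiates} $z$ if one of the following holds:
\begin{enumerate}
\item[(I)] $S=\infty$, and $\lmb+\|w_{1}\|+K\to0$ as $s\to\infty$;
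\item[(II)] $S<\infty$, $\lmb\sim\lmb_{\ast}$ on $[s_{1},S]$, and $S^{3/2}\|w_{1}(S)\|+S^{1/2}K(S)\aleq\lmb(S)$.
\end{enumerate}
Constants may depend on $z^{\ast}$, $M$ and the constants in the hypotheses, but not on $s_{1}$ or $S$. We assume $s_{1}\ge s_{0}$, where $s_{0}$ is large in terms of the same quantities. The symbol $o(1)$ refers to $s\to\infty$ and is uniform in the same sense.

We apply Lemma~\ref{lem:coercivity} and \eqref{eq:first-integral} in the original frame, and then use \eqref{eq:C-psi}. This gives $|u|\aleq|\Qs|\fl^{1/2}+s^{-1}$ and
\begin{equation}
|ru|\aleq1,\qquad\|\psi\|_{4\sqrt s}\aleq\frac{\sqrt L}{s},\qquad|W(\rho)|\aleq\Big(\frac{\lmb}{\rho^{2}}+\frac1s\Big)^{2}\quad\text{for }\rho\ge\lmb.\label{eq:apriori}
\end{equation}
So \eqref{H} holds for $\sqrt s\le R\le2\sqrt s$ with $\delta=s^{-2/5}$. Let $\bz_{0}$ and $\|\psi\|_{\loc}$ correspond to $R=\sqrt s$. By \eqref{eq:zeta} and \eqref{eq:z-local},
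\begin{equation}
|\dot\bz_{0}|\aleq\|\psi\|_{\loc}+s^{-7/5}\td\lmb,\qquad\|\psi\|_{\loc}^{2}\aleq\calE+\lmb s^{3/2}|F|^{2}.\label{eq:zeta0}
\end{equation}
Let $J\subset[s,4s]$ be an interval, and let $\tau\ge\max(|J|,s^{1/2}\min_{J}\lmb^{2})$. Then
\begin{equation}
\int_{J}\frac{\|\psi\|_{\loc}^{2}}{\lmb^{j}}ds'\aleq\frac\tau L\sup_{J}\frac{\calE+s^{-1/4}\lmb|F|}{\lmb^{j}},\qquad j\in\{0,1\}.\label{eq:decay}
\end{equation}
Indeed, this follows from \eqref{eq:zeta0} if $|J|\le\tau/L$, and from Proposition~\ref{prop:decay} with $R=2\sqrt s$ otherwise.

\subsection{Energy estimates}

Fix $0<\alpha<\frac1{10}$, with $2\alpha<\Re\kappa$ if $\nu\ne0$. Define
\[
\Theta(s)=\sup_{s\le s'\le S}(s'/s)^{1+2\alpha}\lmb(s')|F(s')|.
\]

\begin{prop}[Relative energy]\label{prop:energy}
If $u$ radiates $z$, then
\begin{equation}
\lmb\aleq s^{0+}h,\qquad\|w\|\aleq s^{-1/2}L^{2},\qquad\|w_{1}\|\aleq L^{-1/4}s|F|,\qquad\calE\aleq\Theta.\label{eq:energy-bounds}
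\end{equation}
Moreover, there is $\bz=(1+o(1))\bl$ such that
\begin{equation}
\dot\calE=16\sqrt2\Re(\br F\dot\bz)+O(s^{-5/4}\Theta).\label{eq:energy-identity}
\end{equation}
\end{prop}

\begin{proof}
Put $N=\|w_{1}\|+\td\lmb/s$, and note that $N\aleq1$ by \eqref{eq:C-psi}. Define
\begin{align*}
m&=|u|^{2}-|\Qs|^{2}-|z|^{2}=2\Re(\br{\Qs}z)+\Re\big((\br{u+\Qs+z})w\big),\\
a&=A-\As-A_{\theta}[z]=-\tfrac12{\textstyle\int_{0}^{r}}m\,r'dr'.
\end{align*}
We use \eqref{eq:z-global} freely. In particular, $|A_{\theta}[z]|\aleq\min(1,r^{2}/s^{2})$.

\step1 Control of $w$.

We claim that
\begin{equation}
\sup_{r\le2\sqrt s}\fl^{-1/2}|w|+\|\chf_{[\lmb,2\sqrt s]}\rd_{r}w\|\aleq N,\qquad\|w\|\aleq\min(1,\sqrt sN+K).\label{eq:w}
\end{equation}
For $r\le\lmb$, the pointwise bound follows from Lemma~\ref{lem:coercivity}. For $r\ge\lmb$, we use
\[
\bfD w=w_{1}+\frac{A_{\theta}[z]+a}{r}\Qs+\frac{2+\As+a}{r}z.
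\]
Let $n(\rho)^{2}=\int_{\lmb}^{\rho}|w|^{2}\frac{dr}{r}$. Since $a(\lmb)=-A_{\theta}[z](\lmb)$, we have $|a(r)|\aleq(\lmb^{2}+\lmb r^{2})s^{-2}+rn(r)$. Hence, for $\rho\le2\sqrt s$,
\[
\int_{\lmb}^{\rho}|\bfD w|^{2}rdr\aleq N^{2}+\int_{\lmb}^{\rho}(|\Qs|^{2}+|z|^{2})n^{2}\,rdr.
\]
Now \eqref{eq:hardy} and Gronwall's inequality give the first bound in \eqref{eq:w}. The second follows from it, since $\|\chf_{r\ge\sqrt s}\Qs\|\aleq\lmb/\sqrt s$.

\step2 The interaction potential.

Let $U=V-V_{z}-\Vs+4r^{-2}$. Expanding the definitions, we find
\begin{align*}
U={}&\frac{2A_{\theta}[z](2+\As)+a(2A-a)}{r^{2}}-m\\
&-\int_{r}^{\infty}\big(Am+(a+A_{\theta}[z])|\Qs|^{2}+(a+2+\As)|z|^{2}\big)\frac{dr'}{r'}.
\end{align*}
The functions $u$, $\Qs$, $z$ are bounded in $L^{2}$, and are $O(1/r)$. Also $\|\Qs z\|_{L^{1}}+\|r\Qs z\|\aleq\lmb\mu/s$. Therefore $\|a\|_{L^{\infty}}+\|rm\|\aleq\|w\|+N$. For $r\le1$, \eqref{eq:w} gives $|a|\aleq rN\fl^{1/2}$. The three terms that contain neither $a$ nor $m$ satisfy
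\[
\|r^{-1}A_{\theta}[z](2+\As)\|+\|rA_{\theta}[z]|\Qs|^{2}\|+\|r(2+\As)|z|^{2}\|\aleq\td\lmb/s^{2}.
\]
With Hardy's inequality $\|r\int_{r}^{\infty}g\frac{dr'}{r'}\|\aleq\|rg\|$, we conclude that
\begin{equation}
\big\|\min(r,s)\,(|U|+r^{-2}|a|)\big\|\aleq\sqrt L\,(\|w\|+N).\label{eq:U}
\end{equation}

\step3 Differential inequalities.

By \eqref{eq:VQ}, the potentials in the equations \eqref{eq:psi} for $\psi$ and for $z_{1}$ differ by $U+2r^{-2}a-|\Qs|^{2}$. Both potentials are real, so
\[
\dot\calE=2\Im\int\br{w_{1}}\,(U+2r^{-2}a-|\Qs|^{2})z_{1}.
\]
We have $|z_{1}-4Fr|\aleq s^{-2}r\min(1,r^{2}/s)$, whence $\||\Qs|^{2}(z_{1}-4Fr)\|\aleq\td\lmb/s^{3}$. With \eqref{eq:U}, this gives
\begin{equation}
\dot\calE=8\Im\Big(\br F\int r|\Qs|^{2}w_{1}\Big)+O\big(s^{-2}\sqrt L\,(\|w\|+N)\|w_{1}\|\big).\label{eq:Edot}
\end{equation}
The main term is $O(|F|\|w_{1}\|)$. Using $\|w\|+N\aleq1$ and integrating from $S$, we get $N\aleq L^{2}/s$. Write $f^{\dagger}(s)=\sup_{s\le s'\le S}(s'/s)^{(1+\alpha)/2}f(s')$. Then $N^{\dagger}\aleq L^{2}/s$ as well.

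Next, $i\rd_{s}(u-z)=(-\Delta+V)(u-z)+(U+\Vs-4r^{-2})z$. In $\rd_{s}K^{2}$, the terms with a derivative on the cutoff are $O(N^{2})$ by \eqref{eq:w}. On $r\ge\sqrt s$, the source has norm $O(s^{-3/2}\sqrt L(\|w\|+N))$ by \eqref{eq:U} and \eqref{eq:VQ}. Hence $|\rd_{s}K^{2}|\aleq N^{2}+s^{-5/4}K^{2}$. Integrating from $S$, we obtain
\begin{equation}
K+\|w\|\aleq\sqrt s\,N^{\dagger}.\label{eq:K}
\end{equation}
This proves the bound for $\|w\|$. We insert \eqref{eq:K} in \eqref{eq:Edot}, integrate, and absorb the term containing $\|w_{1}\|^{\dagger}$. The result is
\begin{equation}
\|w_{1}\|\aleq s|F|+s^{-1/2}\sqrt L\,(\td\lmb/s)^{\dagger}.\label{eq:w1}
\end{equation}

The bound $\lmb\aleq s^{0+}h$ is clear in case (II), and also when $\nu=0$. In the remaining case, suppose that $\lmb\aleq s^{-\beta}$ for some $\beta\ge0$. We integrate \eqref{eq:zeta0} from infinity and use \eqref{eq:w1}. This gives $\lmb\aleq s^{0+}(h+s^{-\beta-2/5})$. Starting from $\beta=0$, we reach the bound in finitely many steps. Consequently
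\begin{equation}
\|w_{1}\|\aleq s|F|,\qquad(\td\lmb/s)^{2}\aleq s^{0+}\lmb|F|,\qquad|\dot\bz_{0}|\aleq\mathcal M:=(\calE+\lmb|F|)^{1/2}.\label{eq:M}
\end{equation}
The error in \eqref{eq:Edot} is therefore $O(s^{-5/4}((\|w_{1}\|^{\dagger})^{2}+\Theta))$.

\step4 The energy identity.

All errors must be small relative to $\lmb|F|$, however small $\lmb$ is. For this reason we let the cutoff radius depend on $\lmb$, and define $\bz$ with $R^{2}=s|\bz_{0}|$. By \eqref{eq:apriori}, \eqref{H} holds with $\delta=C(L\lmb/s)^{1/2}$. For this radius,
\[
\se\aleq\|w_{1}\|+s\lmb|F|\aleq\mathcal M,\qquad\lmb\sw\aleq\delta\se+\frac{\lmb}{s^{2}}+\delta\Big(\frac\lmb s+|\dot\bz_{0}|\Big)\aleq\delta\mathcal M+s^{-5/4}\lmb.
\]
The integral in \eqref{eq:zeta} differs from $\int r|\Qs|^{2}w_{1}$ by $O(\lmb^{2}R^{-2}\|w_{1}\|+\lmb^{2}\mu|F|)$. Therefore
\[
\int r|\Qs|^{2}w_{1}=i\sqrt8\,\dot\bz+O(\delta\mathcal M+s^{-5/4}\lmb).
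\]
Since $|F|\delta\aleq s^{-3/2}\sqrt L\,\mathcal M$, equation \eqref{eq:Edot} becomes
\[
\dot\calE=16\sqrt2\Re(\br F\dot\bz)+O\big(s^{-5/4}((\|w_{1}\|^{\dagger})^{2}+\Theta)\big).
\]
We integrate by parts from $S$, using $|\dot F|\aleq|F|/s$. This gives $\calE\aleq\Theta+s^{-1/4}(\|w_{1}\|^{\dagger})^{2}$. Hence $(\|w_{1}\|^{\dagger})^{2}\aleq\Theta$, which proves $\calE\aleq\Theta$ and \eqref{eq:energy-identity}.

Finally, \eqref{eq:Edot} and $\Theta\aleq s^{0+}(s|F|)^{2}$ give $|\dot\calE|\aleq|F|\|\psi\|_{\loc}+s^{-9/8}(s|F|)^{2}$. On each dyadic interval we use \eqref{eq:decay} together with $\|w_{1}\|\aleq s|F|$. Summing, we obtain $\calE\aleq L^{-1/2}(s|F|)^{2}$.
\end{proof}

\subsection{Modulation estimates}

We continue to assume that $u$ radiates $z$. We now justify the modulation law on intervals where $\calE\aleq\lmb|F|$.

\begin{lem}[The law on one interval]\label{lem:law}
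Let $J=[s,s_{+}]\subset[s_{1},S]$ and $|J|\le\tau\le3s$. Assume that, on $J$,
\[
\calE\aleq\lmb|F|,\qquad\|w_{1}\|\aleq L^{-1/4}\tau|F|,\qquad\lmb\aleq s^{1/100}\tau^{2}|F|.
\]
Put $R^{2}=L^{-1/8}\tau$ and $\Phi(\bl)=\bl(\log(R^{2}/\lmb^{2})+2c_{\chi})$. Then $R/\lmb\ge s^{1/3}$ on $J$, and there is an affine function $\mathsf a$ such that, for $s'\in J$,
\[
\Phi(\bl(s'))=\mathsf a(s')+8\sqrt2\int_{s'}^{s_{+}}(\sigma-s')F(\sigma)d\sigma+O(L^{-1/8}\tau^{2}|F(s)|).
\]
If $s_{+}=S$ and $\tau=3s$, then $\mathsf a$ can be taken constant.
\end{lem}

\begin{proof}
By \eqref{eq:apriori} and $|F|\aleq s^{-2}$, \eqref{H} holds with $\delta=s^{1/50-1}R\le s^{-12/25}$. Since $R\ge\delta$, we have $R/(\tau^{2}|F|)\le\delta^{-C}$. The hypothesis on $\lmb$ then gives $\lmb\log(R/\lmb)\aleq\delta^{-1/10}\tau^{2}|F|$. Using \eqref{eq:z-local} and the other two hypotheses, we find
\[
\se\aleq R^{2}|F|,\qquad\se_{1}\aleq\|w_{1}\|\log^{1/2}\frac R\lmb+R^{2}|F|\aleq\delta^{-1/10}\tau|F|,\qquad\sw\aleq\frac{\delta}{R^{2}}.
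\]
Moreover, $i\int4Fr\,\rd_{r}(r^{-1}\rd_{r}\chi_{R})=8iF$. Replacing $\psi$ by $4Fr$ in the first term of \eqref{eq:Pdot} costs $O(R^{-2}\|w_{1}\|+|F|R^{2}/s)$. So Lemma~\ref{lem:modulation} reads
\begin{gather*}
X=\sqrt2\,\Phi(\bl)+O(L^{-1/8}\tau^{2}|F|),\qquad\dot X=-2iP+O(L^{-1/8}\tau|F|),\\
\dot P=8iF+O(L^{-1/8}|F|+\lmb^{-1}\|\psi\|_{\loc}^{2}).
\end{gather*}
By \eqref{eq:decay}, the integral of the last term over $J$ is $O(\tau|F|/L)$. Two integrations from $s_{+}$ give the formula, and the slope of $\mathsf a$ is $-\sqrt2iP(s_{+})$. If $s_{+}=S$ and $\tau=3s$, then (II) gives $|P(S)|\aleq\se_{1}\aleq L^{-1/8}\tau|F|$.
\end{proof}

Put $\bl_{\infty}=\bl_{\ast}$. For $S<\infty$, put
\[
\bl_{S}(s)=\bl(S)+\int_{s}^{S}(\sigma-s)\ddot\bl_{\ast}(\sigma)d\sigma,
\]
and extend both $\bl$ and $\bl_{S}$ to $s>S$ by the constant $\bl(S)$. In both cases, let $d=\bl-\bl_{S}$.

\begin{lem}[Integration of the law]\label{lem:integration}
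Let $s_{1}\le s_{-}\le\frac14s_{+}$, and assume that $\calE\aleq\lmb|F|$ on $[s_{-},\min(s_{+},S)]$. Let $\mathsf a$ be the affine function that agrees with $d$ at $s_{+}$ and $\frac12s_{+}$. Then, for $s\in[s_{-},s_{+}]$,
\begin{equation}
|d(s)-\mathsf a(s)|\le o(1)\Big(|d(s_{+})-d(\tfrac12s_{+})|+\int_{s}^{2s_{+}}\frac{h\,d\sigma}{\sigma\log\sigma}\Big).\label{eq:d}
\end{equation}
In particular, if $\calE\aleq\lmb|F|$ from $s_{1}$ to $S$, then $\bl=\bl_{S}+o(\lmb_{\ast})$.
\end{lem}

\begin{proof}
Consider a subinterval $J=[s,s']$ with $s'\le4s$, and put $\mathsf m=(1+\Re\nu)L$. By \eqref{eq:energy-bounds}, Lemma~\ref{lem:law} applies with $\tau=3s$. By \eqref{eq:lstar}, it says that $\Phi(\bl)-\mathsf m\bl_{S}$ is affine on $J$ up to $o(h)$. Its last assertion shows that this remains true when $J$ extends beyond $S$.

The map $\bl\mapsto\Phi(\bl)-\mathsf m\bl$ has derivative $o(L)$ in the range $hL^{-2}\le\lmb\aleq s^{0+}h$. It has size $O(h/L)$ for $\lmb\le hL^{-2}$. Also $|\dot\bl_{S}|\aleq h/(sL)$. Therefore
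\[
d=\text{affine}+o(\osc_{J}d+h/L)\qquad\text{on }J.
\]

Let $\sigma_{k}=2^{-k}s_{+}$. Let $\beta_{k}$ be the slope of the chord of $d$ over $[\sigma_{k+1},\sigma_{k}]$, and let $g_{k}$ be the value of $h/(sL)$ at $\sigma_{k}$. By the last display, $d$ differs from that chord by $o(\sigma_{k}(|\beta_{k}|+g_{k}))$ on $[\max(s_{-},\sigma_{k+2}),\sigma_{k}]$. In particular,
\[
|\beta_{k+1}-\beta_{k}|\le o(1)(|\beta_{k}|+g_{k}).
\]
Since $g_{k+1}\ge2^{3/4}g_{k}$, induction gives $|\beta_{k}-\beta_{0}|\le o(1)(2^{k/2}|\beta_{0}|+g_{k})$. We multiply by $\sigma_{k}$ and sum to obtain \eqref{eq:d}.

For the last assertion, take $s_{+}=4S$ if $S<\infty$. If $S=\infty$, let $s_{+}\to\infty$ and use $d\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}\

\step1 Data at time $S$.

If $\nu=0$, let $c=0$. Otherwise, choose $c\in\bbC$ outside the curve $\{-x^{-\kappa}-\kappa(x-1):0<x\le1\}$. Let $u^{S}$ be the solution with
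\[
u^{S}(S)=\chi_{S}Q_{\bl^{0}}+z(S),\qquad\bl^{0}=(1+c)\bl_{\ast}(S).
\]
Then $\bl(S)=(1+o(1))\bl^{0}$ and $K(S)\aleq\lmb(S)/\sqrt S$. With $A^{0}=A_{\theta}[Q_{\bl^{0}}]$, we have at time $S$
\[
w_{1}=(\rd_{r}\chi_{S})Q_{\bl^{0}}+\frac{A-A^{0}}{r}\chi_{S}Q_{\bl^{0}}+\frac{A-B}{r}z.
\]
By \eqref{eq:z-global}, $|A-A^{0}|\aleq r^{2}/S^{2}$ and $|A-B|\aleq\lmb^{2}/(\lmb^{2}+r^{2})+\lmb\mu/S$. Hence $\|w_{1}(S)\|\aleq\lmb\mu/S^{2}$, and the conditions at time $S$ in (II) hold.

By \eqref{eq:C-psi}, the value of $\|\psi\|$ in the original frame is at most
\[
S\|w_{1}(S)\|+\|r\chi_{S}Q_{\bl^{0}}\|+O(1)\aleq1+\lmb_{\ast}(S)\sqrt{\log S}.
\]
This is bounded by \eqref{eq:lstar}. The norms $\|u\|$ and $\|ru\|$ in the original frame are also bounded. By the conservation laws and \eqref{eq:variance}, we may take $M$ independent of $S$.

\step2 Bootstrap.

With $x=s/S$, \eqref{eq:lstar} gives
\[
\bl_{S}(s)/\bl_{\ast}(s)=1+x^{\kappa}(c+\kappa(x-1))+o(1),
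\]
uniformly in $S\ge s$. By the choice of $c$, we have $|\bl_{S}|\sim\lmb_{\ast}$ on $[s_{0},S]$.

Suppose that $u^{S}$ exists and satisfies $|\bl-\bl_{S}|\le\frac12|\bl_{S}|$ on $[s_{1},S]$, where $s_{1}\ge s_{0}$. Then $u^{S}$ radiates $z$ and $\Theta\aleq\lmb|F|$. Proposition~\ref{prop:energy} and Lemma~\ref{lem:integration} give $\bl=\bl_{S}+o(\lmb_{\ast})$. This improves the assumption if $s_{0}$ is large. Moreover, $\|u^{S}\|_{H^{1}}\aleq1/\lmb$ by Lemma~\ref{lem:coercivity}. By continuity, $u^{S}$ exists on all of $[s_{0},S]$. There it satisfies
\begin{equation}
\|u^{S}-Q_{\bl_{S}}-z\|=o(1)\qquad\text{uniformly in }S.\label{eq:uniform}
\end{equation}

\step3 The limit.

In the original frame, the functions $u^{S}$ are bounded in $H^{1,1}$ on compact subintervals of $[t_{0},0)$, where $t_{0}=-1/s_{0}$. Along a sequence $S\to\infty$, their values at $t_{0}$ converge in $L^{2}$. By the Cauchy theory, the solutions converge in $L^{2}$, at each time, to an $H^{1,1}$-solution $u$ on $[t_{0},0)$.

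For fixed $s$ we have $\bl_{S}(s)\to\bl_{\ast}(s)$. So \eqref{eq:uniform} gives $\|\calC u-Q_{\bl_{\ast}}-z\|\to0$ as $s\to\infty$. Finally, $\|(e^{-ir^{2}/4s}-1)Q_{\bl_{\ast}}\|\to0$, and in the original frame the radiation converges to $z^{\ast}$ in $L^{2}$. This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:rigidity}}\

\step1 The solution radiates $z$.

We first argue in the original frame, and obtain finite variance as in \cite{Merle}. Let $z^{\ast}$ vanish for $r\ge r_{0}$. We apply \eqref{eq:variance} with $\varphi=\min((r-r_{0})_{+},n)$, integrate from the blow-up time, and let $n\to\infty$. This gives $\|(r-r_{0})_{+}u(t)\|\aleq|t|$, and likewise for the radiation. Together with \eqref{eq:resolution}, it shows that $\|r(u-z)\|\to0$.

We now pass to the pseudoconformal frame. We have $\|w_{1}\|\to0$ by \eqref{eq:C-psi}, $K\to0$ by \eqref{eq:resolution}, and $\lmb\aleq L^{-1/2}$ by Theorem~\ref{thm:SR}. So (I) holds. By Proposition~\ref{prop:energy} and Lemma~\ref{lem:integration}, it suffices to prove that
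\begin{equation}
\Theta\aleq\lmb|F|.\label{eq:goal}
\end{equation}
In case (2) of the theorem, $\lmb(s')/s'\aleq\lmb(s)/s$ for $s'\ge s$. Then \eqref{eq:goal} follows from \eqref{eq:F} and $2\alpha<\Re\kappa$.

We turn to case (1). Put $\Lambda(s)=\sup_{s'\ge s}\lmb(s')$. We always have $\Theta\aleq\Lambda|F|$. So it is enough to show that $\lmb\ge\frac12\Lambda$ for all large $s$.

\step2 Confinement to a half-plane.

We divide \eqref{eq:energy-identity} by $|F|$ and integrate over $[s,\infty)$. Since $\calE/|F|\aleq\Lambda\to0$,
\[
\frac{\calE}{|F|}+\int_{s}^{\infty}\calE\,\rd_{\sigma}\frac{1}{|F|}\,d\sigma=16\sqrt2\Re\Big(\frac{\br F}{|F|}\bz+\int_{s}^{\infty}\bz\,\rd_{\sigma}\frac{\br F}{|F|}\,d\sigma\Big)+O(s^{-1/4}\Lambda).
\]
The left side is nonnegative, because $|F|$ is decreasing. By Proposition~\ref{prop:z}, $F/|F|$ has bounded variation. Let $\vartheta$ be its limit. We conclude that
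\begin{equation}
\Re(\br\vartheta\bl(s))\ge-o(\Lambda(s)).\label{eq:halfplane}
\end{equation}
Since $\nu$ is real, we also have $\bl_{\ast}=\vartheta\lmb_{\ast}$ and $\ddot\lmb_{\ast}\sim h/(s^{2}L)$.

\step3 Exclusion of rebounds.

Suppose that $\lmb(s)<\frac12\Lambda(s)$ for arbitrarily large $s$. Let $\Lambda=\Lambda(s)$ be attained at $s_{\max}>s$. Let $J=[s_{-},s_{+}]$ be the closure of the component of $\{\lmb>\frac12\Lambda\}$ that contains $s_{\max}$. Then $s_{-}>s$, $\lmb(s_{\pm})=\frac12\Lambda$, and $\calE\aleq\lmb|F|$ on $J$. We claim that
\begin{equation}
\bl=\mathsf a+\vartheta g+o(\Lambda+\mathcal I)\qquad\text{on }J,\label{eq:convex}
\end{equation}
where $\mathsf a$ is affine, $g$ is real and convex, $g(s_{\pm})=0$, and $0\le\mathcal I\aleq\max_{J}|g|$.

Suppose first that $s_{+}\ge4s_{-}$. Let $g$ be $\lmb_{\ast}$ minus its chord over $J$, and let $\mathcal I=\int_{s_{-}}^{2s_{+}}\frac{h\,d\sigma}{\sigma\log\sigma}$. Then \eqref{eq:convex} follows from \eqref{eq:d}, and
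\[
|g(\tfrac12s_{+})|\ge\frac12\int_{s_{-}}^{s_{+}/2}(\sigma-s_{-})\ddot\lmb_{\ast}\,d\sigma\gtrsim\mathcal I.
\]

Suppose next that $s_{+}<4s_{-}$. Let $\tau=|J|$, and evaluate $L$ and $F$ at $s_{-}$ in the following bounds. We have $\Lambda\aleq\int_{J}|\dot\bz_{0}|$. By \eqref{eq:M}, this first gives $\tau\gtrsim s_{-}\Lambda$, so \eqref{eq:decay} applies. With \eqref{eq:zeta0} and \eqref{eq:M}, it then gives $\Lambda\aleq\tau(\Lambda|F|/L)^{1/2}$. Thus
\[
\Lambda\aleq\tau^{2}|F|/L,\qquad\|w_{1}\|\aleq L^{-1/2}\tau|F|\quad\text{on }J,
\]
and Lemma~\ref{lem:law} applies. We divide its conclusion by the large number $\mathsf m_{0}=\log(R^{2}/\Lambda^{2})$, noting that $\Phi(\bl)/\mathsf m_{0}=\bl+o(\Lambda)$ on $J$. This gives \eqref{eq:convex} with $\ddot g(\sigma)=8\sqrt2|F(\sigma)|/\mathsf m_{0}$ and $\mathcal I=\tau^{2}|F|/\mathsf m_{0}$. The claim is proved.

Evaluating \eqref{eq:convex} at $s_{\pm}$, we find $|\mathsf a|\le\frac12\Lambda+o(\Lambda+\mathcal I)$ on $J$. Since $\lmb\le\Lambda$, it follows that $\mathcal I+\max_{J}|g|\aleq\Lambda$. We now multiply \eqref{eq:convex} at $s_{\max}$ by $\br{\bl}(s_{\max})$. Using $g\le0$ and \eqref{eq:halfplane}, we get
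\[
\Lambda^{2}=\Re(\br\bl\mathsf a)+g\Re(\br\bl\vartheta)+o(\Lambda^{2})\le(\tfrac12+o(1))\Lambda^{2}.
\]
This contradiction completes the proof.\qed

\section{The sharp upper bound}\label{sec:bound}

Let $u$ be any solution in Theorem~\ref{thm:SR}. We return to the original frame and reverse time. Thus $u$ is defined on $(0,t_{0}]$, with $t_{0}$ small, and blows up at $t=0$. Put
\[
L=\log(1/t),\qquad\bm\beta=\bl/t,\qquad\text{so that}\quad|\bm\beta|\aleq L^{-1/2}.
\]
We regard $\bm\beta$ as a function of $L$, extended by zero for $t>t_{0}$. We must prove that $\bm\beta\in L^{2}(dL)$ and $\bm\beta=o(L^{-1/2})$. Constants may depend on $u$.

By Lemma~\ref{lem:coercivity}, $|\eps|\aleq\fl^{1/2}$ and $\|\chf_{r\ge\lmb}r^{-1}\eps\|\aleq1$. Also $|W|\le r^{-1}\|u\|\|\psi\|$. It follows that
\begin{equation}
\big||u|^{2}-|\Qs|^{2}\big|+r^{-2}|A-\As|+|V-\Vs|\aleq1+r^{-1},\label{eq:V-rough}
\end{equation}
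and that \eqref{H} holds for $\sqrt t\le R\le2\sqrt t$ with $\delta=C\sqrt t$.

\subsection{The wave emitted by the soliton}

\begin{lem}\label{lem:exterior}\
\begin{enumerate}
\item For $\phi\in C_{c}^{\infty}(0,\infty)$, the quantity $t^{-1}\int u(t)\phi(r/\sqrt t)$ is the sum of a function in $L^{2}(dL)$ and a term $O(L^{-1/2})$.
\item The function $L\mapsto\int_{0}^{\infty}\bm\beta(L-\log\sigma)\,\sigma(1-i\sigma)^{-3}d\sigma$ belongs to $L^{2}(\bbR)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $i\rd_{t}u+\Delta^{(2)}u=\mathcal G$, where $\mathcal G=(V-4r^{-2})u$.

On $r\ge\sqrt t$, the function $u$ is bounded, and $u$, $\rd_{r}u$, $r^{-1}u$ are bounded in $L^{2}$. There, $V-4r^{-2}$ and $(A^{2}-4)r^{-2}$ are $O(t^{-1/2})$ by \eqref{eq:V-rough} and \eqref{eq:VQ}. Since
\[
\rd_{r}(V-4r^{-2})=-2(A^{2}-4)r^{-3}-\rd_{r}|u|^{2},
\]
we get $\|(1-\chi_{\sqrt t})\mathcal G\|_{\calH}\aleq t^{-1/2}$. Therefore
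\[
g(t)=z^{\ast}-i\int_{0}^{t}e^{-it'\Delta^{(2)}}\big[(1-\chi_{\sqrt{t'}})\mathcal G(t')\big]dt'
\]
satisfies $\|g(t)-z^{\ast}\|_{\calH}\aleq\sqrt t$.

On $r\le2\sqrt t$, we write $\mathcal G=\Delta^{(2)}\Qs+(\Vs-4r^{-2})\eps+(V-\Vs)u$. Integration by parts gives $\int r^{2}\Delta^{(2)}\Qs=-4\sqrt8\bl$. With \eqref{eq:VQ}, \eqref{eq:V-rough} and $\lmb\aleq t$, we find
\begin{equation}
\int\chi_{\sqrt t}\,r^{2}\mathcal G=-4\sqrt8\bl+O(t^{3/2}),\qquad\int\chi_{\sqrt t}\,r^{4}|\mathcal G|\aleq t^{5/2}.\label{eq:source}
\end{equation}

Let $x^{-2}\phi$ be a radial Schwartz function on $\bbR^{6}$. The kernel of the free flow on $\bbR^{6}$ gives
\[
[e^{i\sigma\Delta^{(2)}}\phi](x)=k(\sigma)x^{2}+O(x^{4}\brk\sigma^{-4}),\qquad|k(\sigma)|\aleq\brk\sigma^{-3}.
\]
We test the equation against $\phi_{\tau}(t,r)=[e^{i(t/\tau)\Delta^{(2)}}\phi](r/\sqrt\tau)$. Since $u(t)\rightharpoonup z^{\ast}$ as $t\to0$, \eqref{eq:source} yields
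\begin{equation}
\frac1\tau\int u(t)\br{\phi_{\tau}}(t)=\int_{0}^{\infty}g(t,\sqrt\tau x)\br\phi(x)\,xdx+\frac{4\sqrt8i}{\tau^{2}}\int_{0}^{t}\bl(t')\br k\Big(\frac{t'}{\tau}\Big)dt'+O(\sqrt\tau).\label{eq:duhamel}
\end{equation}
For a fixed $f\in\calH$, the function $\tau\mapsto\int_{0}^{\infty}f(\sqrt\tau x)\br\phi(x)\,xdx$ belongs to $L^{2}(d\tau/\tau)$. This follows from Minkowski's inequality and $r^{-1}f\in L^{2}$.

To prove (1), apply \eqref{eq:duhamel} to $e^{-i\Delta^{(2)}}\br\phi$ with $\tau=t$, and replace $g(t)$ by $z^{\ast}$.

To prove (2), take $t=t_{0}$ and $\phi=x^{2}e^{-x^{2}/4}$, for which $k=(1+i\sigma)^{-3}$. On the left side of \eqref{eq:duhamel}, $\chi_{\sqrt{t_{0}}}u(t_{0})$ contributes $O(\tau)$. The remaining part lies in $L^{2}(d\tau/\tau)$, by the observation above with $f=e^{-it_{0}\Delta^{(2)}}[(1-\chi_{\sqrt{t_{0}}})u(t_{0})]$. This proves square integrability as $L\to\infty$. As $L\to-\infty$, the function in (2) decays exponentially.
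\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}\

\step1 Modulation equations.

We use Lemma~\ref{lem:modulation} with $R=\sqrt t$, and put $Y=X/t$ and $Z=Y+2iP$. Since $\log(R/\lmb)=\frac12L-\log|\bm\beta|$, \eqref{eq:X} gives a constant $K_{0}$ such that
\[
|Y-\sqrt2L\bm\beta|\le\tfrac12K_{0}.
\]
On the set $\{|Y|>K_{0}\}$ we thus have $\lmb\sim t|Y|/L$. It follows that $\se_{1}+|Y|+|Z|\aleq\sqrt L$ and $\sw\aleq t^{-1/2}$ on this set.

Consider the integrals displayed in \eqref{eq:Xdot} and, after multiplication by $t$, in \eqref{eq:Pdot}. We write $\psi=\bfD u$, integrate by parts, and replace $A$ by $-2$. Up to $O(\sqrt t)$, these integrals then have the form treated in Lemma~\ref{lem:exterior}(1). Therefore, on $\{|Y|>K_{0}\}$,
\begin{equation}
\rd_{L}Y=Z+O(f),\qquad\rd_{L}Z=Z+O\Big(f+\frac{Lf^{2}}{|Y|}\Big),\label{eq:YZ}
\end{equation}
where $f=f_{0}+L^{-1/2}+\|\psi\|_{\loc}$ for some nonnegative $f_{0}\in L^{2}(dL)$. Proposition~\ref{prop:decay} gives $\int_{t}^{2t}\|\psi\|_{\loc}^{2}dt'\aleq t/L$. Hence
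\begin{equation}
\int_{L_{1}}^{L_{2}}f^{2}dL\le C\frac{L_{2}-L_{1}}{L_{1}}+o(1)\qquad\text{as }L_{1}\to\infty,\label{eq:f}
\end{equation}
uniformly in $L_{2}\ge L_{1}$.

\step2 A convexity inequality.

Let $G(Y)=\frac12(|Y|-K_{0})_{+}^{2}$. This is a convex function on $\bbC\simeq\bbR^{2}$. Its Hessian lies between $0$ and $1$, and is at least $\frac12$ where $|Y|\ge2K_{0}$. Put $\mathcal V=\nabla G(Y)\cdot Z$. Both $G$ and $\mathcal V$ vanish where \eqref{eq:YZ} is not available, and both are $O(L)$. By \eqref{eq:YZ} and $|Y|f\aleq Lf^{2}$, we have almost everywhere
\begin{equation}
\rd_{L}G=\mathcal V+O(Lf^{2}),\qquad\rd_{L}\mathcal V\ge\mathcal V+\tfrac14\chf_{|Y|\ge2K_{0}}|Z|^{2}-CLf^{2}.\label{eq:GV}
\end{equation}

\step3 Square integrability.

Integrating \eqref{eq:GV} and using \eqref{eq:f}, we get
\[
\int_{L_{1}}^{2L_{1}}\chf_{|Y|\ge2K_{0}}|Z|^{2}dL\aleq L_{1}.
\]
Let $\td{\bm\beta}=(\sqrt2L)^{-1}(1-2K_{0}/|Y|)_{+}Y$, multiplied by a smooth cutoff to large $L$. Then $\td{\bm\beta}-\bm\beta=O(1/L)$ is square integrable. By \eqref{eq:YZ}, $\int_{L_{1}}^{2L_{1}}|\rd_{L}\td{\bm\beta}|^{2}dL\aleq1/L_{1}$. Summing over dyadic $L_{1}$, we get $\rd_{L}\td{\bm\beta}\in L^{2}(\bbR)$.

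The average in Lemma~\ref{lem:exterior}(2) is the convolution in $L$ with an exponentially decaying kernel $\mathcal K$. Its integral is
\[
\int_{0}^{\infty}\sigma(1-i\sigma)^{-3}d\sigma=-\tfrac12.
\]
Thus $\|\mathcal K\ast\td{\bm\beta}+\frac12\td{\bm\beta}\|_{L^{2}(\bbR)}\aleq\|\rd_{L}\td{\bm\beta}\|_{L^{2}(\bbR)}$. By the lemma, $\mathcal K\ast\td{\bm\beta}\in L^{2}(\bbR)$. We conclude that $\td{\bm\beta}$, and hence $\bm\beta$, belongs to $L^{2}(\bbR)$.

\step4 The pointwise bound.

Since $e^{-L}\mathcal V\to0$, \eqref{eq:GV} gives $\mathcal V(L)\le C\int_{L}^{\infty}e^{L-L'}L'f^{2}dL'$. We integrate once more and use \eqref{eq:f}. For $L_{1}\le L_{2}\le2L_{1}$, this yields
\[
G(L_{2})\le G(L_{1})+C(L_{2}-L_{1})+o(L_{1}).
\]
By Step 3, $\int^{\infty}GL^{-2}dL<\infty$. So, for any fixed $\eta\in(0,\frac12)$, we can choose $L_{1}\in[(1-\eta)L_{2},L_{2}]$ with $G(L_{1})=o(L_{2})$. It follows that $\limsup G/L\le C\eta$. As $\eta$ is arbitrary, $G=o(L)$. This means that $\bm\beta=o(L^{-1/2})$.\qed

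\subsection{Proof of Corollary~\ref{cor:range}}

Let $\beta(L)$ be a positive function that decreases to $0$. For small $\tau=e^{-L}$, define
\begin{equation}
z^{\ast}(\sqrt\tau)=-c_{\nu}^{-1}L\beta'(L),\label{eq:design}
\end{equation}
and cut $z^{\ast}$ off away from the origin. Suppose that this profile is admissible with exponent $\nu$. Then \eqref{eq:rate} gives $\bl_{\ast}=|t|\beta(|\log|t||)$, which is a blow-up rate by Theorem~\ref{thm:construction}. The condition $r^{-1}z^{\ast}\in L^{2}$ reads $L\beta'\in L^{2}(dL)$.

(1) The integral condition is necessary by Theorem~\ref{thm:bound}. Conversely, assume it and write $\lmb_{0}=\tau\beta(L)$, so that $\beta\in L^{2}(dL)$. Logarithmico-exponential functions are closed under differentiation and are eventually monotone \cite{Hardy}. Hence $\beta$ decreases to $0$, and $\beta'/\beta$ has a limit $-\kappa\le0$. This limit is finite because $\lmb_{0}\ge\tau^{n}$. By l'H\^opital's rule, $\beta''/\beta'\to-\kappa$.

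Take $\nu=2\kappa$ in \eqref{eq:design}. Then $r\rd_{r}\log\ell$ is a logarithmico-exponential function of $L$ that tends to $0$. So all its derivatives are integrable and tend to $0$. It remains to check that $L\beta'\in L^{2}$. This is clear if $L\beta'/\beta$ is bounded. Otherwise $L\beta'/\beta\to-\infty$. Then $\beta$ decays faster than every power of $L$, and $|\beta'|\aleq\beta$.

(2) Choose $L_{j}\ge j$ such that $\varphi(-e^{-L_{j}})\le4^{-j}$, and put
\[
\beta(L)=\sum_{j\ge1}2^{-j}\frac{L_{j}^{1/2}}{L+L_{j}}.
\]
Then $\|L\beta'\|_{L^{2}(dL)}\aleq\sum_{j}2^{-j}$, and $|\beta^{(k+1)}|\aleq_{k}L^{-k}|\beta'|$ for all $k$. So \eqref{eq:design} is admissible with $\nu=0$. Finally, $L_{j}^{1/2}\beta(L_{j})\ge2^{-j-1}$, which is not $O(4^{-j})$.\qed

\begin{thebibliography}{99}

\bibitem{BT} I.~Bejenaru and D.~Tataru, \emph{Near soliton evolution for equivariant Schr\"odinger maps in two spatial dimensions}, Mem. Amer. Math. Soc. \textbf{228} (2014), no.~1069.

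\bibitem{Hardy} G.~H. Hardy, \emph{Orders of Infinity}, Cambridge University Press, 1910.

\bibitem{JP} R.~Jackiw and S.-Y. Pi, \emph{Soliton solutions to the gauged nonlinear Schr\"odinger equation on the plane}, Phys. Rev. Lett. \textbf{64} (1990), 2969--2972.

\bibitem{JLR} J.~Jendrej, A.~Lawrie, and C.~Rodriguez, \emph{Dynamics of bubbling wave maps with prescribed radiation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022); arXiv:1908.08512.

\bibitem{Kim} K.~Kim, \emph{Rigidity of smooth finite-time blow-up for equivariant self-dual Chern--Simons--Schr\"odinger equation}, arXiv:2210.05412.

\bibitem{KK1} K.~Kim and S.~Kwon, \emph{On pseudoconformal blow-up solutions to the self-dual Chern--Simons--Schr\"odinger equation: existence, uniqueness, and instability}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1409.

\bibitem{KK2} K.~Kim and S.~Kwon, \emph{Construction of blow-up manifolds to the equivariant self-dual Chern--Simons--Schr\"odinger equation}, Ann. PDE \textbf{9} (2023); arXiv:2009.02943.

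\bibitem{KKO1} K.~Kim, S.~Kwon, and S.-J. Oh, \emph{Blow-up dynamics for smooth finite energy radial data solutions to the self-dual Chern--Simons--Schr\"odinger equation}, arXiv:2010.03252.

\bibitem{KKO2} K.~Kim, S.~Kwon, and S.-J. Oh, \emph{Soliton resolution for equivariant self-dual Chern--Simons--Schr\"odinger equation in weighted Sobolev class}, Amer. J. Math.; arXiv:2202.07314.

\bibitem{KKO3} K.~Kim, S.~Kwon, and S.-J. Oh, \emph{Blow-up dynamics for radial self-dual Chern--Simons--Schr\"odinger equation with prescribed asymptotic profile}, arXiv:2409.13274.

\bibitem{KST} J.~Krieger, W.~Schlag, and D.~Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. \textbf{171} (2008), 543--615.

\bibitem{LL} Z.~Li and B.~Liu, \emph{On threshold solutions of the equivariant Chern--Simons--Schr\"odinger equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{39} (2022), 371--417.

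\bibitem{LS} B.~Liu and P.~Smith, \emph{Global wellposedness of the equivariant Chern--Simons--Schr\"odinger equation}, Rev. Mat. Iberoam. \textbf{32} (2016), 751--794.

\bibitem{Merle} F.~Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. \textbf{69} (1993), 427--454.

\bibitem{Pillai} M.~Pillai, \emph{Infinite time blow-up solutions to the energy critical wave maps equation}, Mem. Amer. Math. Soc. \textbf{284} (2023).

\bibitem{RS} I.~Rodnianski and J.~Sterbenz, \emph{On the formation of singularities in the critical $O(3)$ $\sigma$-model}, Ann. of Math. (2) \textbf{172} (2010), 187--242.

\end{thebibliography}
\end{document}
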